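\documentclass[11pt,letterpaper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Lt}{\mathrm{Lt}}
\newcommand{\stmt}[1]{\paragraph*{\textbf{Statement of #1.}}}
\newcommand{\prf}{\paragraph*{\textbf{Proof}}}

\title{On (regularly) Partitioning Automatic Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Dilworth's theorem splits a partial order of finite width $w$ into $w$ chains. On an infinite order the chains come from compactness, and they can be much harder to describe than the order itself: a computable order of width $w\ge 2$ need not be a union of $w$ computable chains. We ask what happens when the order is \emph{automatic}, that is, recognized by a synchronous finite automaton.

We prove that every word- or tree-automatic order of width $w$ is the union of $w$ \emph{regular} chains, whose automata can be computed. It follows that the order is the intersection of $w$ automatic total orders. The cost of the partition has a sharp threshold. It is elementary for $w\le 4$, while for each $w\ge5$ no elementary function bounds even the size of the automata.

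Finally, we answer a question left open by Kuske's work on Cantor's theorem. No automatic copy of the rationals embeds all automatic total orders by automatic maps. The obstruction already appears among presentations of $\omega$ over two letters.
\end{abstract}

\section{Introduction}

Many theorems of infinite combinatorics promise an object without saying how to describe it. When the input has a finite description, one would like the output to have a description of the same kind. For descriptions by Turing machines this often fails. Descriptions by finite automata are more restrictive on both sides: there are fewer inputs to handle, but also far fewer outputs to choose from. Each classical theorem must therefore be examined afresh.

For automatic structures this examination has been carried out for K\"onig's lemma \cite{KRS05}, for Ramsey's theorem \cite{Rubin08,Kuske10} and, in part, for Cantor's theorems on the rationals \cite{Kuske03}; see the survey \cite{BGR11}. In this paper we consider the basic decomposition theorem for partial orders, due to Dilworth \cite{Dil50}:
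\begin{center}
\emph{is an automatic order of width $w$ always the union of $w$ regular chains?}
\end{center}
We have found no treatment of this question in the literature, even with a larger number of chains. Two known facts suggest a negative answer. The statement is false with ``computable'' in place of ``automatic'' and ``regular'' \cite{Kierstead81}. Moreover, a chain partition is a colouring of the incomparability graph, and a $2$-colourable automatic graph need not have a regular $2$-colouring \cite{BFM23}.

\medskip

Nevertheless the answer is positive, for orders on words and on trees, and the chains can be computed (Theorem~\ref{thm:main}). The proof reduces the choice of one chain to the multiplication of permutations along a definable total order.

Next, we determine when the chains can be found at elementary cost. The permutations involved act on $w$ points, and the answer follows the solvability of the symmetric group $S_w$: the cost is elementary if and only if $w\le4$ (Theorem~\ref{thm:cost}).

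Finally, we turn to Cantor's theorem that every countable total order embeds into the rationals. Kuske \cite{Kuske03} proved that each automatic total order embeds automatically into \emph{some} automatic copy of the rationals. Whether a \emph{single} copy works for all of them is recorded as open in \cite{BGR11}. We show that none does (Theorem~\ref{thm:cantor}). All proofs are in the appendices.

\section{Notations on trees, automata and orders}

We write $[w]=\{1,\dots,w\}$. Permutations act on the right.

A \emph{tree} over a finite alphabet $\Sigma$ is a map $x:\dom(x)\to\Sigma$, where $\dom(x)$ is a finite, nonempty, prefix-closed subset of $\{0,1\}^*$. Its \emph{height} is the greatest length of a node. Tree automata are deterministic, complete and bottom-up. We regard a word as a tree with one branch below a marked root, so results on trees apply to words. A \emph{DFA} is a complete deterministic automaton reading words from left to right.

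The \emph{convolution} $x_1\otimes\dots\otimes x_k$ superposes $k$ trees on the union of their domains, using a padding symbol where needed. A relation is \emph{automatic} if the convolutions of its tuples form a regular language. An order is \emph{automatic} if it is an automatic relation on a regular set of trees, and \emph{word-automatic} if these trees are words. A map is automatic if its graph is. The \emph{size} of a presentation counts its letters and states. A function is \emph{elementary} if a tower of exponentials of fixed height bounds it.

A relation that is first-order definable from automatic relations is effectively automatic, and for a fixed formula the construction takes elementary time \cite{KN95,BG04}. The same holds if we add quantifiers that count, modulo a fixed $m$, the trees having the same domain as a parameter (cf.\ \cite{KRS04}). Indeed, the new automaton only has to store, for each old state, the number modulo $m$ of labellings that lead to it. We use these facts without further mention. MSO stands for monadic second-order logic.

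The \emph{width} of a partial order is the largest size of an antichain. An antichain of size $w$ is a \emph{$w$-antichain}. An automatic order is \emph{layered} if comparable elements have the same domain. The elements with a given domain form a \emph{layer}, which is finite. Each layer is totally ordered by the automatic relation $\prec$ that compares the labels at the first node, in preorder, where two trees differ.

\section{Previous results}

We first recall what is known about effective chain partitions. Kierstead \cite{Kierstead81} proved that a computable order of width $w$ is a union of $(5^w-1)/4$ computable chains, and that $w$ computable chains do not suffice when $w\ge2$. The on-line algorithm of Bosek and Krawczyk \cite{BK21} lowers the number of chains to $w^{O(\log\log w)}$. These results apply to automatic orders, but they give neither regular chains nor the optimal number. Dimension behaves worse: a computable order of width $3$ need not be an intersection of finitely many computable total orders \cite{KMT84}. For a Borel version of the problem see \cite{BGL20}.

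For automatic graphs and fixed $k\ge2$, Barcel\'o, Figueira and Morvan \cite{BFM23} proved that the existence of a $k$-colouring with regular colour classes is r.e.-complete. Ordinary $k$-colourability is co-r.e., so the two notions differ.

The closest tool is a recent theorem of Colcombet, Lhote and Ohlmann \cite{CLO26}, conjectured in \cite{FLR25}: under a word-to-word MSO set interpretation, the inverse image of a regular language is effectively regular. This is the case of words in Proposition~\ref{prop:product} below, and we claim no novelty for it. We need the statement for trees, so we include a proof.

Several other ideas are borrowed. Removing a chain that meets every maximum antichain is the scheme of Galvin's proof of Dilworth's theorem \cite{Galvin94}. The lattice of maximum antichains is due to Dilworth \cite{Dil60}, and increasing sequences of such antichains are central in \cite{BK21}. That one coordinate dominates in a definable order on tuples is an idea of Boja\'nczyk, Kiefer and Lhote \cite{BKL19}. Cutting a coloured total order into convex pieces, by induction on the number of colours, is a technique used by Cotumaccio et al.\ \cite{CDPP21}. Section~\ref{sec:cost} uses Barrington's commutator construction \cite{Barrington89}, and Section~\ref{sec:cantor} uses the multi-track lexicographic orders of B\'ar\'any \cite{Barany08}.

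\section{The regular chains of an automatic order}\label{sec:chains}

We begin with an example showing what any proof must be able to compute.

\begin{example}[Braids]\label{ex:braid}
Let $(Z,<)$ be an automatic order of type $\omega$, and let $\pi:Z\to S_w$ be a labelling with regular fibres. On $Z\times[w]$ put
\[
(z,i)<(z',i')\iff z<z' \text{ and either $z'$ is not the successor of $z$, or } i'=i\cdot\pi(z').
\]
This relation is transitive, since two steps upwards never end at the successor of the starting level. It is automatic. Each \emph{level} $\{z\}\times[w]$ is a $w$-antichain, and following $\pi$ from level to level gives $w$ chains that cover the order. So the width is $w$.

In any partition into $w$ chains, each chain meets each level exactly once, and hence must follow $\pi$. The partition is thus unique: the chain through $(z,i)$ meets a later level $z'$ in position $i\cdot\prod_{z<y\le z'}\pi(y)$.
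\end{example}

Products of permutations along an automatic order are therefore unavoidable. We shall see that they are the only ingredient needed beyond first-order logic.

The first step is a reduction to finite orders. Let $\#\notin\Sigma$. If $x$ has height at most $n$, let $x^{[n]}$ be its extension to the domain $\{0,1\}^{\le n}$ by the label $\#$. From an automatic order $P$ we obtain a layered order $\widehat P$ on the trees $x^{[n]}$ with $x\in P$, by setting $x^{[n]}\le y^{[n]}$ iff $x\le y$. Chain partitions of different layers of $\widehat P$ need not agree. If they are given by one automaton, however, they converge along an arithmetic progression.

\begin{lemma}\label{lem:limit}
Let $R$ be an automatic relation of fixed arity on trees over $\Sigma\cup\{\#\}$. There is $p\ge1$ such that, for all trees $x_1,\dots,x_k$ over $\Sigma$, the truth value of $R(x_1^{[n]},\dots,x_k^{[n]})$ is the same for all large multiples $n$ of $p$. The relation $R^\infty$ defined by this value is automatic, and its automaton is computable in elementary time.
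\end{lemma}

Inside a layer we look for one chain whose removal lowers the width. We list an increasing sequence of maximum antichains, match each with the next, and follow one element through the matchings. The sequence must be chosen with care, so that it skips no element of any maximum antichain.

\begin{lemma}\label{lem:finite}
For each $w\ge 1$ there are first-order formulas that define, in every finite order $(P,\le)$ of width $w$ equipped with a total order $\prec$, a subset $P_0$, a total order $\sqsubseteq$ on $P_0$, and maps $B:P_0\to P^w$ and $\pi:P_0\to S_w$, with the following property. If $g(x)=\prod_{y\sqsubseteq x}\pi(y)$, then
\[C=\{\,B(x)[1\cdot g(x)] : x\in P_0\,\}\]
is a chain meeting every $w$-antichain of $P$.
\end{lemma}

It remains to compute $g$ with an automaton.

\begin{definition}
Let $M$ be a finite monoid. An \emph{automatic family over $M$} assigns to each tree $u$ a set $Z_u$ of trees with domain $\dom(u)$, a strict total order $<_u$ on $Z_u$, and a labelling $Z_u\to M$. The relations ``$z\in Z_u$'', ``$z<_uz'$'' and ``$z$ has label $m$ in $Z_u$'' are required to be automatic. We denote by $\val(u)$ the product of the labels in increasing order.
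\end{definition}

\begin{proposition}\label{prop:product}
For every automatic family over $M$ and every $m\in M$, the set $\{u:\val(u)=m\}$ is effectively regular. If $M$ is a fixed solvable group, its automaton is computable in elementary time.
\end{proposition}

The idea is to cut $u$ into a subtree and a context. Then $Z_u$ becomes a subset of a product $X\times Y$, and its order depends only on finitely many colours on pairs from $X$ and pairs from $Y$. Such an order can be cut into convex pieces on which fewer colours matter (Appendix~\ref{app:convex}). By induction, a bounded amount of information about the subtree determines its effect on $\val(u)$.

We can now state our main result.

\begin{theorem}[Automatic Dilworth theorem]\label{thm:main}
Every automatic order of finite width $w$ can be partitioned into $w$ regular chains. Automata for the chains can be computed from a presentation of the order.
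\end{theorem}

In particular, the incomparability graph of an automatic order has a regular $k$-colouring if and only if the width is at most $k$. This is a first-order condition, so the undecidable problem of \cite{BFM23} is decidable for such graphs when the order is given. The classical bound on the dimension also survives.

\begin{corollary}\label{cor:dim}
Every nonempty automatic order of finite width $w$ is the intersection of $w$ automatic total orders.
\end{corollary}

\section{On the cost of a regular partition}\label{sec:cost}

For fixed $w$, the construction above consists of a bounded number of first-order steps and of products in $S_1,\dots,S_w$. These groups are solvable when $w\le4$. From five strands on, a braid can evaluate formulas. The commutator construction computes a conjunction over all words of length $n$, and nesting lexicographic orders nests quantifiers at small cost. Since the chain partition of a braid is unique, no better algorithm can avoid the resulting blow-up.

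\begin{theorem}\label{thm:cost}
Fix $w\ge1$.
\begin{enumerate}
\item If $w\le4$, the partition of Theorem~\ref{thm:main} is computable in elementary time.
\item If $w\ge5$, then for every elementary function $f$ there is a word-automatic order of width $w$, with a presentation of some size $s$, such that every partition into $w$ chains contains a chain accepted by no DFA with at most $f(s)$ states.
\end{enumerate}
\end{theorem}

\section{The limits of the automatic Cantor theorem}\label{sec:cantor}

In this section all orders are word-automatic. We ask whether one automatic total order can receive all the others through automatic embeddings. If the alphabets of the embedded orders may grow, a count of words excludes this, because an automatic map increases lengths by at most a constant. We show that the answer is negative even when the alphabet and the order type are both fixed.

Let $k\ge1$. For $j\in[k]$, the \emph{$j$-th track} of a word is its subsequence at the positions congruent to $j$ modulo $k$. Order $\{0,1\}^*$ by length, then lexicographically by the first track, then by the second, and so on. This gives an automatic order $\prec_k$ of type $\omega$. When two words are cut in the middle, priority in $\prec_k$ alternates $k$ times between the left and right halves. An automatic embedding cannot hide this alternation.

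\begin{theorem}\label{thm:cantor}
If $(\{0,1\}^*,\prec_k)$ has an automatic embedding into a word-automatic total order $(U,<)$, then every DFA for $<$ has at least $k$ states. Hence no automatic copy of the rationals embeds, by automatic maps, all presentations of $\omega$ over $\{0,1\}$.
\end{theorem}

\section{Conclusions}

Dilworth's theorem holds for finite automata with the optimal number of chains, although it fails for Turing machines. The price of optimality is governed by the symmetric group, and it ceases to be elementary exactly at width five. Cantor's universality theorem, in contrast, has no automatic version with a single target.

Some questions remain. Is an order of width $w$ on \emph{infinite} words, recognized by a B\"uchi automaton, a union of $w$ $\omega$-regular chains? Our limit argument needs a countable domain. Our lower bound relies on the uniqueness of the partition: does one extra chain bring the cost down to elementary for every $w$? Finally, does the Greene--Kleitman refinement of Dilworth's theorem have an automatic version?

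\appendix
\section{Proofs of Section \ref{sec:chains}}

\subsection{Limits and maximum antichains}

\stmt{Lemma \ref{lem:limit}} For an automatic relation $R$ of fixed arity there is $p$ such that $R(x_1^{[n]},\dots,x_k^{[n]})$ has a constant truth value for large multiples $n$ of $p$. The resulting relation $R^\infty$ is automatic, at elementary cost.

\prf Passing to the convolution, and reading its padding symbol as $\#$, we may assume $k=1$. Let $\mathcal A$ accept $R$, with state set $Q$. Let $e_h$ be the state reached on the complete tree of height $h$ labelled by $\#$. Then $e_{h+1}$ is a fixed function of $e_h$. So for $p=|Q|!$ we have $e_{h+p}=e_h$ whenever $h\ge p$.

Let $n$ be a multiple of $p$ that exceeds the height of $x$ by more than $p$. Consider a node $v\notin\dom(x)$ whose parent is in $\dom(x)$. The run on $x^{[n]}$ assigns to $v$ the state $e_{n-|v|}$. Since $n-|v|\ge p$, this state depends only on $|v|$ modulo $p$. Hence the run on $\dom(x)$, and with it acceptance, does not depend on $n$.

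A nondeterministic automaton for $R^\infty$ guesses and checks the depth modulo $p$ of each node of $x$. It simulates $\mathcal A$, supplying the above states at the missing children. Determinization keeps the cost elementary. \qed

\stmt{Lemma \ref{lem:finite}} In finite orders of width $w$ with a total order $\prec$, one can define $P_0,\sqsubseteq,B,\pi$ by fixed first-order formulas so that $C=\{B(x)[1\cdot g(x)]:x\in P_0\}$ is a chain meeting every $w$-antichain.

\prf For $w$-antichains $A,A'$, write $A\le A'$ if each element of $A$ is below or equal to some element of $A'$.

For the analysis only, fix a partition of $P$ into chains $E_1,\dots,E_w$, by Dilworth's theorem. Each $w$-antichain $A$ has exactly one element $A_i$ in $E_i$. We have $A\le A'$ iff $A_i\le A'_i$ for all $i$, because $A'_i<A_i\le A'_j$ is impossible. The coordinatewise maximum of $A$ and $A'$ is an antichain: if $\max(A_i,A_i')<\max(A_j,A'_j)$ and, say, the right side is $A_j$, then $A_i<A_j$. The same holds for the minimum. So the $w$-antichains form a lattice, with coordinatewise operations.

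Let $P_0$ be the union of all $w$-antichains. For $x\in P_0$, those containing $x$ are closed under meets. Let $A(x)$ be the least one, and put
\[I(x)=\{y\in P_0:A(y)\le A(x)\}.\]
Define $x\sqsubset y$ if the $\prec$-least element of the symmetric difference of $I(x)$ and $I(y)$ lies in $I(y)$, or if $I(x)=I(y)$ and $x\prec y$. This is the lexicographic order of characteristic vectors, with ties broken by $\prec$, so it is a strict total order. Moreover,
\begin{equation}\label{eq:ext}
A(x)<A(y)\ \Longrightarrow\ I(x)\subsetneq I(y)\ \Longrightarrow\ x\sqsubset y .
\end{equation}
Let $B(x)$ be the join of the antichains $A(y)$ with $y\sqsubseteq x$. The sequence $B(x)$ is non-decreasing along $\sqsubseteq$.

We claim that $x\in B(x)$. Let $x\in E_i$. Then $B(x)_i\ge A(x)_i=x$. If the inequality were strict, some $y\sqsubseteq x$ would have $A(y)_i>x$. The meet of $A(x)$ and $A(y)$ would contain $x$, giving $A(x)\le A(y)$. These two antichains differ in coordinate $i$, so (\ref{eq:ext}) would give $x\sqsubset y$, a contradiction.

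List $B(x)$ in $\prec$-increasing order as $B(x)[1],\dots,B(x)[w]$. If $x$ is the first element of $P_0$, let $\pi(x)$ be the identity. Otherwise let $x^-$ be its $\sqsubseteq$-predecessor, and let $\pi(x)$ be the first permutation, in a fixed enumeration of $S_w$, such that
\[B(x^-)[i]\le B(x)[i\cdot\pi(x)]\qquad\text{for all } i\in[w].\]
One exists, since $B(x^-)\le B(x)$ coordinatewise. Antichains are coded by $w$-tuples, and joins are least upper bounds, so all these definitions are first-order in $\le$ and $\prec$.

As $g(x)=g(x^-)\pi(x)$, each set $C_i=\{B(x)[i\cdot g(x)]:x\in P_0\}$ is a chain. By the claim, $C_1,\dots,C_w$ cover $P_0$. A $w$-antichain lies in $P_0$ and has at most one element in each $C_i$. It must therefore meet all of them, and in particular $C=C_1$. \qed

\subsection{The convex decomposition of a product}\label{app:convex}

Fix a finite set $K$ of colours, a finite monoid $M$, sets $\Delta,\Lt\subseteq K^2$, and a map $\lambda:\Delta\to M$. A \emph{coloured set} is a finite nonempty set $X$ with a map $c:X^2\to K$. Two coloured sets $(X,c)$ and $(Y,d)$ are \emph{compatible} if
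\[Z=\{(x,y)\in X\times Y:(c(x,x),d(y,y))\in\Delta\}\]
is strictly totally ordered by
\[(x,y)<(x',y')\iff (c(x,x'),d(y,y'))\in\Lt .\]
In this case, for $W\subseteq Z$, let $\val(W)$ be the product of the labels $\lambda(c(x,x),d(y,y))$ of the elements of $W$ in increasing order.

A \emph{rectangle} is a nonempty set $X'\times Y'\subseteq Z$ such that $c(x,x)$ is constant on $X'$ and $d(y,y)$ is constant on $Y'$. It is a \emph{line} if one side is a singleton. In a rectangle, the truth of $(x,y)<(x',y)$ does not depend on $y\in Y'$, so it defines a total order on $X'$. Likewise $Y'$ is totally ordered. If $x\le x'$ and $y\le y'$, then $(x,y)\le(x',y')$. The \emph{rank} of the rectangle is
\[|\{c(x,x'):x<x'\text{ in }X'\}|+|\{d(y,y'):y<y'\text{ in }Y'\}| .\]
Passing to a subrectangle does not increase the rank, and rank $0$ means a single point.

If $T\subseteq W$ contains $\min W$, then $T$ cuts $W$ into convex \emph{pieces}. Each piece starts at some $z\in T$. It ends just before the next element $z^+$ of $T$, or at the end of $W$ if $z$ is the last one.

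\begin{lemma}\label{lem:convex}
Let $r\ge1$, and let $W\neq\emptyset$ be a union of at most $k$ rectangles of rank at most $r$. There is a union $T\subseteq W$ of at most $k$ lines, containing $\min W$, such that every piece is a union of at most $2k|K|^4$ rectangles of rank at most $r-1$.
\end{lemma}
\begin{proof}
Consider one of the rectangles, $R=X'\times Y'$. We construct a line $t_1<\dots<t_s$ in $R$ and a partition of $R$ into rectangles $R_1,\dots,R_s$ of rank at most $r-1$ such that
\begin{equation}\label{eq:blocks}
t_j=\min R_j\ \text{ for all } j,\qquad\text{and}\qquad \max R_j<t_{j+2}\ \text{ whenever } j+2\le s .
\end{equation}
If $R$ is a point, take $s=1$. Otherwise let $x_0,x_1$ be the minimum and maximum of $X'$, and let $y_0,y_1$ be those of $Y'$. The points $(x_0,y_1)$ and $(x_1,y_0)$ are distinct. By the symmetry between the two sides, assume $(x_0,y_1)<(x_1,y_0)$. This forces $x_0<x_1$. Put $\kappa=c(x_0,x_1)$. Since comparisons depend only on colours, for all $x,x'\in X'$ we have
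\begin{equation}\label{eq:dom}
c(x,x')=\kappa\ \Longrightarrow\ (x,y_1)<(x',y_0).
\end{equation}
Cut $X'$ greedily, from left to right, into maximal intervals $X_1<\dots<X_s$ containing no pair $x<x'$ of colour $\kappa$. Set $R_j=X_j\times Y'$ and $t_j=(\min X_j,y_0)$. Each $R_j$ has smaller rank than $R$, because $\kappa$ has disappeared from its first side. If $j+2\le s$, the maximality of $X_{j+1}$ gives $x\in X_{j+1}$ with $c(x,\min X_{j+2})=\kappa$. By (\ref{eq:dom}), $\max R_j<(x,y_1)<t_{j+2}$. This proves (\ref{eq:blocks}).

Let $T$ be the union of the lines obtained from all the rectangles. It contains the minimum of each, hence $\min W$. Consider the piece starting at $z\in T$, and a rectangle $R$ as above. No $t_j$ lies strictly between $z$ and $z^+$. If $z<t_1$, the piece misses $R$. Otherwise let $i$ be greatest with $t_i\le z$. By (\ref{eq:blocks}), the piece can meet $R_j$ only for $j\in\{i-1,i\}$. So the piece is covered by at most $2k$ rectangles of rank at most $r-1$, all contained in $W$.

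Whether $(x,y)\in W$ lies in the piece depends on its comparisons with $z$ and $z^+$. These are determined by two colours depending on $x$ and two depending on $y$. Thus the piece intersects each of the covering rectangles in a union of at most $|K|^4$ subrectangles. \qed
\end{proof}

View a coloured set as a structure with one binary relation per colour. Its \emph{$q$-type} is the set of MSO sentences of quantifier rank at most $q$ that it satisfies. The number of $q$-types is finite and computably bounded.

\begin{lemma}\label{lem:types}
From $K,M,\Delta,\Lt,\lambda$ one can compute $q$ such that, for compatible coloured sets, $\val(Z)$ depends only on the $q$-types of $(X,c)$ and $(Y,d)$.
\end{lemma}
\begin{proof}
We work in the disjoint union of the two structures, with a predicate marking $X$. A point of $Z$ is a pair of elements, and membership, order and labels are quantifier-free. The statement ``$X'\times Y'$ is a rectangle of rank at most $r$'' is first-order in the sets $X'$ and $Y'$.

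By induction on $r$, for all $k$ and all $m\in M$, we build an MSO formula $\varphi_{r,k,m}(X_1,Y_1,\dots,X_k,Y_k)$. Whenever each $X_i\times Y_i$ is empty or a rectangle of rank at most $r$, the formula will hold iff their union $W$ has value $m$.

For $r=0$ the set $W$ has at most $k$ points, and a first-order formula suffices. Let $r\ge1$ and $k'=2k|K|^4$. If $W$ is empty, the formula tests whether $m=1$. Otherwise it guesses, for each $g\in M$, a set $T_g\subseteq W$, given as a union of $k$ possibly empty products of sets. Let $T=\bigcup_gT_g$. The formula checks that:
\begin{enumerate}
\item the sets $T_g$ are pairwise disjoint, and $\min W$ lies in the one indexed by the identity;
\item for all $g$ and all $z\in T_g$ there is $h\in M$ such that the piece starting at $z$ is a union of $k'$ products, each empty or a rectangle of rank at most $r-1$, which together satisfy $\varphi_{r-1,k',h}$; moreover $z^+\in T_{gh}$ if $z^+$ exists, and $gh=m$ otherwise.
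\end{enumerate}
If these conditions hold, induction along $T$ shows that $z\in T_g$ implies $\val(\{z'\in W:z'<z\})=g$. Hence $\val(W)=m$. Conversely, if $\val(W)=m$, take $T$ from Lemma~\ref{lem:convex} and split it according to these partial products. A subset of a line is empty or a line, so each $T_g$ has the required form, and the conditions hold.

The set $Z$ is a union of at most $|K|^2$ rectangles of rank at most $2|K|$. So $\val(Z)=m$ is expressed by a computable MSO sentence. Let $q$ bound the quantifier ranks of these sentences. By the Feferman--Vaught theorem for MSO \cite{Makowsky04}, the $q$-type of a marked disjoint union is determined by the $q$-types of its summands. \qed
\end{proof}

\stmt{Proposition \ref{prop:product}} For an automatic family over $M$, each set $\{u:\val(u)=m\}$ is effectively regular, at elementary cost if $M$ is a fixed solvable group.

\prf Take one automaton, with state set $Q$, whose state on $u\otimes z\otimes z'$ tells whether $z\in Z_u$, which label $z$ has, and whether $z<_uz'$. Decompose $u$ into a subtree $u'$ and a context $u''$. Let $X$ be the set of labellings of $\dom(u')$, and $Y$ the set of labellings of the remaining nodes, over the alphabet used for $z$.

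Let $c(x,x')\in Q$ be the state reached on $u'\otimes x\otimes x'$. Let $d(y,y')\in Q^Q$ be the map from the state at the hole to the state at the root of $u''\otimes y\otimes y'$. For $z=(x,y)$ and $z'=(x',y')$, the state on $u\otimes z\otimes z'$ is $d(y,y')(c(x,x'))$. Hence there are $\Delta,\Lt,\lambda$ over $K=Q\sqcup Q^Q$, independent of $u'$ and $u''$, for which $(X,c)$ and $(Y,d)$ are compatible and $\val(Z)=\val(u)$.

The coloured set $(X,c)$ depends only on $u'$, and $(Y,d)$ only on $u''$. By Lemma~\ref{lem:types}, two subtrees whose coloured sets have the same $q$-type can be exchanged in every context without changing the value. By the Myhill--Nerode theorem for trees, the language is accepted by an automaton with at most $N$ states, where $N$ is a computable bound on the number of $q$-types. Membership in the language is decidable, since $Z_u$ is finite. Two automata with at most $N$ states that agree on all trees of height at most $N^2$ are equivalent. So a correct automaton can be found by exhaustive search.

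Now let $M$ be a fixed solvable group. By Straubing, Th\'erien and Thomas \cite{STT95}, a language recognized by a finite solvable group is definable in first-order logic with order and modular counting quantifiers. Apply this to the words over $M$ with product $m$, and relativize the resulting sentence to $(Z_u,<_u)$, treating $Z_u=\emptyset$ separately. This gives a fixed formula, whose automaton is computable in elementary time. \qed

\subsection{The automatic Dilworth theorem}

\stmt{Theorem \ref{thm:main}} Every automatic order of finite width $w$ can be effectively partitioned into $w$ regular chains.

\prf We first prove the following by induction on $w$. If every layer of a layered order has width at most $w$, one can compute a partition into regular sets $C_1,\dots,C_w$, possibly empty, each of which meets every layer in a chain.

For $w=0$ the order is empty. For $w\ge1$, apply the formulas of Lemma~\ref{lem:finite} inside each layer that contains a $w$-antichain, and let $P_0$ be empty on the other layers. Then $P_0$, $\sqsubseteq$, $B$ and $\pi$ are automatic. For $x\in P_0$ let $Z_x=\{y:y\sqsubseteq x\}$, ordered by $\sqsubset$ and labelled by $\pi$. For all other $x$ let $Z_x=\emptyset$. This is an automatic family over $S_w$, and its value at $x\in P_0$ is $g(x)$. By Proposition~\ref{prop:product}, the fibres of $g$ are effectively regular. So the set
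\[C_w=\{y:\exists x\in P_0\ \ y=B(x)[1\cdot g(x)]\}\]
is effectively regular. By Lemma~\ref{lem:finite}, it meets each layer in a chain, and after its removal every layer has width at most $w-1$. The inductive hypothesis gives the remaining sets.

Now let $P$ be automatic of width $w$. The number $w$ can be computed, because ``the width is at most $w$'' is a first-order sentence. The layers of $\widehat P$ are isomorphic to suborders of $P$. Let $C_1,\dots,C_w$ be the sets obtained for $\widehat P$, and apply Lemma~\ref{lem:limit} to each, taking a common multiple $p$ of the periods. For $x\in P$, exactly one $C_i$ contains $x^{[n]}$ for all large multiples $n$ of $p$. So the regular sets $C_1^\infty,\dots,C_w^\infty$ partition $P$. If $x,y\in C_i^\infty$, then $x^{[n]},y^{[n]}\in C_i$ for some common $n$, and so $x$ and $y$ are comparable. \qed

\stmt{Corollary \ref{cor:dim}} A nonempty automatic order of finite width $w$ is the intersection of $w$ automatic total orders.

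\prf In each layer of $\widehat P$, order the elements by comparing the characteristic vectors of the sets $\{y:y\le x\}$ lexicographically, as in the proof of Lemma~\ref{lem:finite}. This is an automatic linear extension of each layer. Its limit $\lhd$, given by Lemma~\ref{lem:limit}, is an automatic linear extension of $P$, since any three elements occur together in all large layers.

For each chain $C$ of Theorem~\ref{thm:main}, put $D(x)=\{c\in C:c<x\}$. These sets are totally ordered by inclusion, and they differ for distinct elements of $C$. Define $<_C$ by comparing the sets $D(x)$ first. Among elements with the same set, put the element of $C$ last, if there is one, and order the others by $\lhd$. This is an automatic total order.

If $x<y$, then $D(x)\subseteq D(y)$, and the inclusion is strict when $x\in C$. Hence $<_C$ extends $<$. If $y\in C$ is incomparable with $x$, then $x\notin C$ and $D(x)\subseteq D(y)$, so $x<_Cy$. Thus each incomparable pair is ordered in both ways, by the chains of its two elements. \qed

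\section{Proofs of Section \ref{sec:cost}}

\stmt{Theorem \ref{thm:cost}} For $w\le4$ the partition is computable in elementary time. For $w\ge5$ no elementary function bounds the size of DFAs for the chains, even for word-automatic orders.

\prf (1) For $w\le4$, the proof of Theorem~\ref{thm:main} uses a bounded number of fixed first-order definitions, of applications of Lemma~\ref{lem:limit}, and of applications of Proposition~\ref{prop:product} to the solvable groups $S_1,\dots,S_4$. Each step takes elementary time.

(2) It suffices to treat $w=5$. Indeed, we can add $w-5$ points incomparable with everything, and each of them must form a chain by itself.

Satisfiability of MSO sentences on finite words over a two-letter alphabet $\Gamma$ is not decidable in elementary time \cite{Meyer75,Stockmeyer74}. Consequently no elementary function of the length of a sentence bounds the size of its minimum DFA, since such a function would also bound the length of a shortest model. Given a sentence $\psi$ of length $\ell$, we build a braid of width $5$ and of size elementary in $\ell$. We then show that DFAs with at most $N$ states for its five chains yield a DFA with at most $N^{10}$ states for $\psi$. This proves the theorem.

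\smallskip\noindent\emph{Normal form.} Eliminate first-order variables in the standard way and put $\psi$ in prenex form. Its matrix is a Boolean combination of $O(\ell)$ atomic formulas, each with a DFA of constant size. Write $\mathsf Nt\,\varphi$ for $\neg\forall t\,\varphi$. With a dummy variable $t'$, we have $\forall t\,\varphi\equiv\mathsf Nt'\,\mathsf Nt\,\varphi$ and $\exists t\,\varphi\equiv\mathsf Nt\,\mathsf Nt'\,\varphi$. So there are $k=O(\ell)$ and Boolean functions $F_j(u,t_1,\dots,t_j)$, for $u\in\Gamma^n$ and $t_i\in\{0,1\}^n$, such that
\[F_0(u)=1\iff u\models\psi,\qquad F_{j-1}=\neg\bigwedge_{t_j}F_j\quad(1\le j\le k),\]
and $F_k$ is computed by a DFA with $2^{O(\ell)}$ states.

\smallskip\noindent\emph{Conjunctions as products.} For $\gamma=(g_0,g_1)\in A_5\times A_5$ and a bit $b$, put $\gamma(b)=g_b$ and $\overline\gamma=(g_1,g_0)$. Every element of $A_5$ is a commutator in $A_5$ \cite{Ore51}. So we can fix $\alpha,\beta\in A_5$ with $g_0^{-1}g_1=\alpha\beta\alpha^{-1}\beta^{-1}$. Define
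\[\gamma\cdot0=(g_0,g_0\alpha),\qquad\gamma\cdot1=(1,\beta),\qquad\gamma\cdot2=(1,\alpha^{-1}),\qquad\gamma\cdot3=(1,\beta^{-1}).\]
Checking the four values of $(b_0,b_1)$ gives
\[\prod_{e=0}^{3}(\gamma\cdot e)(b_{e\bmod2})=\gamma(b_0\wedge b_1).\]
Extend the action to words $s\in\{0,1,2,3\}^n$, and let $\tilde s$ be $s$ with each digit reduced modulo $2$. By induction on $n$, grouping the factors by their first digit, every $F:\{0,1\}^n\to\{0,1\}$ satisfies
\begin{equation}\label{eq:and}
\prod_{s}(\gamma\cdot s)(F(\tilde s))=\gamma\Big(\bigwedge_tF(t)\Big),
\end{equation}
where the product is taken in lexicographic order.

Let $\tau$ be a $5$-cycle and $\gamma_0=(1,\tau)$. Given $s_1,\dots,s_k\in\{0,1,2,3\}^n$, put $\gamma_j=\overline{\gamma_{j-1}}\cdot s_j$ and
\[\pi(u,s_1,\dots,s_k)=\gamma_k\big(F_k(u,\tilde s_1,\dots,\tilde s_k)\big).\]
By (\ref{eq:and}), the product of $\gamma_j(F_j)$ over $s_j$ equals $\overline{\gamma_{j-1}}(\bigwedge_{t_j}F_j)=\gamma_{j-1}(F_{j-1})$. Applying this for $j=k,\dots,1$, we obtain
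\begin{equation}\label{eq:total}
\prod_{s_1,\dots,s_k}\pi(u,s_1,\dots,s_k)=
\begin{cases}\tau&\text{if }u\models\psi,\\ 1&\text{otherwise,}\end{cases}
\end{equation}
where the tuples are taken in the lexicographic order of the concatenation $s_1\cdots s_k$.

A DFA with $2^{O(\ell)}$ states computes $\pi$ from $u\otimes s_1\otimes\dots\otimes s_k$. It runs the DFA for $F_k$ and stores, for each $j$, the transformation of $A_5\times A_5$ induced by the part of $s_j$ read so far.

\smallskip\noindent\emph{The braid.} For each $n$ and each $u\in\Gamma^n$ take the following levels. There is an initial level $\bot(u)=0\,(u\otimes0^n\otimes\dots\otimes0^n)$, labelled by the identity. For each tuple $s_1,\dots,s_k$ there is a level $1\,(u\otimes s_1\otimes\dots\otimes s_k)$, labelled by $\pi(u,s_1,\dots,s_k)$. Order the levels by the length of $u$, then lexicographically by $u$, then by the first letter, and then lexicographically by $s_1\cdots s_k$. The last level of $u$ is $\top(u)=1\,(u\otimes3^n\otimes\dots\otimes3^n)$.

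This order has type $\omega$ and a presentation of size $2^{O(\ell)}$. Form the braid of Example~\ref{ex:braid} with $w=5$, coding $(z,i)$ by the word $iz$. It is obtained by a fixed first-order definition, so its size is elementary in $\ell$.

Its partition into five chains is unique. Since $\tau$ moves $1$, equation (\ref{eq:total}) shows that $u\models\psi$ if and only if $(\bot(u),1)$ and $(\top(u),1)$ lie in different chains. Each of these two words is obtained from $u$ by a letter-to-letter substitution and a fixed prefix. Running the five chain automata on both words therefore gives a DFA for $\psi$ with at most $N^{10}$ states. \qed

\section{Proofs of Section \ref{sec:cantor}}

\stmt{Theorem \ref{thm:cantor}} If $(\{0,1\}^*,\prec_k)$ embeds automatically into $(U,<)$, every DFA for $<$ has at least $k$ states. Hence no automatic copy of the rationals is universal.

\prf Let $f$ be the embedding, and let $\mathcal G$ be a DFA with $m$ states accepting the words $z\otimes f(z)$. We have $|f(z)|\ge|z|-m$. Otherwise the run has a loop after the end of $f(z)$, and deleting it gives a second word with image $f(z)$.

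Fix $n\ge m$. For $x,y\in\{0,1\}^{kn}$ the word $f(xy)$ has length at least $kn$. Write $f(xy)=f_1(x,y)f_2(x,y)$ with $|f_1(x,y)|=kn$. Let $q(x,y)$ be the state of $\mathcal G$ after reading $x\otimes f_1(x,y)$. If $q(x,y)=q(x',y')$, splicing the two runs gives
\[f(xy')=f_1(x,y)\,f_2(x',y')\qquad\text{and}\qquad q(x,y')=q(x,y).\]
So each fibre of $q$ is a product $X\times Y$, on which $f(xy)=g(x)h(y)$ for some maps $g,h$ with $|g(x)|=kn$. Choose a largest fibre. Then
\[|X|,\,|Y|\ \ge\ 2^{kn}/m\ >\ 2^{(k-1)n}.\]
By the pigeonhole principle, for each $j\in[k]$ there are $x_j\prec_kx_j'$ in $X$ that differ only on track $j$. Likewise there are $y_j'\prec_ky_j$ in $Y$ that differ only on track $j$.

Since $k$ divides $|x|$, each track of $xy$ is the concatenation of the corresponding tracks of $x$ and $y$. When $x_iy_j$ is compared with $x_i'y_j'$, the left halves decide if $i\le j$, and the right halves decide if $i>j$. Therefore
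\[g(x_i)h(y_j)<g(x_i')h(y_j')\iff x_iy_j\prec_kx_i'y_j'\iff i\le j .\]
Take any DFA for $<$, and let $p_i$ be its state after reading $g(x_i)\otimes g(x_i')$. The word $h(y_j)\otimes h(y'_j)$ is accepted from $p_i$ exactly when $i\le j$. Hence $p_1,\dots,p_k$ are pairwise distinct.

For the last assertion, given an automatic copy of the rationals, choose $k$ larger than the number of states of a DFA for its order. \qed

\begin{thebibliography}{99}
\small
\bibitem{Barany08} V. B\'ar\'any. A hierarchy of automatic $\omega$-words having a decidable MSO theory. \emph{RAIRO Theor. Inform. Appl.} 42, 2008.
\bibitem{BGR11} V. B\'ar\'any, E. Gr\"adel, S. Rubin. Automata-based presentations of infinite structures. In \emph{Finite and Algorithmic Model Theory}, Cambridge University Press, 2011.
\bibitem{BFM23} P. Barcel\'o, D. Figueira, R. Morvan. Separating automatic relations. \emph{MFCS}, 2023. arXiv:2305.08727.
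\bibitem{Barrington89} D. A. Barrington. Bounded-width polynomial-size branching programs recognize exactly those languages in $NC^1$. \emph{J. Comput. Syst. Sci.} 38, 1989.
\bibitem{BG04} A. Blumensath, E. Gr\"adel. Finite presentations of infinite structures: automata and interpretations. \emph{Theory Comput. Syst.} 37, 2004.
\bibitem{BKL19} M. Boja\'nczyk, S. Kiefer, N. Lhote. String-to-string interpretations with polynomial-size output. \emph{ICALP}, 2019.
\bibitem{BGL20} B. Bosek, J. Grytczuk, Z. Lonc. Dilworth's theorem for Borel posets. arXiv:2004.02162, 2020.
\bibitem{BK21} B. Bosek, T. Krawczyk. On-line partitioning of width $w$ posets into $w^{O(\log\log w)}$ chains. arXiv:1810.00270, 2018.
\bibitem{CLO26} T. Colcombet, N. Lhote, P. Ohlmann. Expregular functions. arXiv:2602.21019, 2026.
\bibitem{CDPP21} N. Cotumaccio, G. D'Agostino, A. Policriti, N. Prezza. On (co-lex) ordering automata. arXiv preprint, June 2021.
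\bibitem{Dil50} R. P. Dilworth. A decomposition theorem for partially ordered sets. \emph{Ann. of Math.} 51, 1950.
\bibitem{Dil60} R. P. Dilworth. Some combinatorial problems on partially ordered sets. \emph{Proc. Sympos. Appl. Math.} 10, 1960.
\bibitem{FLR25} E. Filiot, N. Lhote, P.-A. Reynier. Lexicographic transductions of finite words. arXiv:2503.01746, 2025.
\bibitem{Galvin94} F. Galvin. A proof of Dilworth's chain decomposition theorem. \emph{Amer. Math. Monthly} 101, 1994.
\bibitem{KN95} B. Khoussainov, A. Nerode. Automatic presentations of structures. In \emph{Logic and Computational Complexity}, LNCS 960, 1995.
\bibitem{KRS04} B. Khoussainov, S. Rubin, F. Stephan. Definability and regularity in automatic structures. \emph{STACS}, 2004.
\bibitem{KRS05} B. Khoussainov, S. Rubin, F. Stephan. Automatic linear orders and trees. \emph{ACM Trans. Comput. Log.} 6, 2005.
\bibitem{Kierstead81} H. A. Kierstead. An effective version of Dilworth's theorem. \emph{Trans. Amer. Math. Soc.} 268, 1981.
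\bibitem{KMT84} H. A. Kierstead, G. F. McNulty, W. T. Trotter. A theory of recursive dimension for ordered sets. \emph{Order} 1, 1984.
\bibitem{Kuske03} D. Kuske. Is Cantor's theorem automatic? \emph{LPAR}, 2003.
\bibitem{Kuske10} D. Kuske. Is Ramsey's theorem $\omega$-automatic? \emph{STACS}, 2010.
\bibitem{Makowsky04} J. A. Makowsky. Algorithmic uses of the Feferman--Vaught theorem. \emph{Ann. Pure Appl. Logic} 126, 2004.
\bibitem{Meyer75} A. R. Meyer. Weak monadic second order theory of successor is not elementary-recursive. In \emph{Logic Colloquium}, Lecture Notes in Math. 453, 1975.
\bibitem{Ore51} O. Ore. Some remarks on commutators. \emph{Proc. Amer. Math. Soc.} 2, 1951.
\bibitem{Rubin08} S. Rubin. Automata presenting structures: a survey of the finite string case. \emph{Bull. Symb. Log.} 14, 2008.
\bibitem{Stockmeyer74} L. J. Stockmeyer. \emph{The Complexity of Decision Problems in Automata Theory and Logic}. PhD thesis, MIT, 1974.
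\bibitem{STT95} H. Straubing, D. Th\'erien, W. Thomas. Regular languages defined with generalized quantifiers. \emph{Inform. and Comput.} 118, 1995.
\end{thebibliography}

\end{document}
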